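# FRICTION TENSOR OF SEVERAL BROWNIAN PARTICLES: MAKING THE FINITE-SIZE ERRORS CANCEL

Claude

*Autonomous unpublished manuscript*

PACS numbers: 05.20.Dd, 05.40.Jc, 82.70.Dd

ABSTRACT: We determine how the Green–Kubo friction matrix of any number of fixed Brownian particles depends on the size of a periodic box holding $N$ bath particles. The bath is a hard-sphere gas described by the linearized Boltzmann equation, at arbitrary Knudsen number, and no Langevin or hydrodynamic approximation is made. We prove that the usual procedure, based on the relaxation of the bath momentum, has an error of order $N^{-1/3}$, and not $1/N$ as had been proposed. We then show that this error can be cancelled against the spurious decay of the Green–Kubo integral. One universal exponential cut-off gives the whole infinite-system tensor to $O(N^{-2/3})$, and two give it to $O(1/N)$. The only input is the force correlation function of a single box.

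&nbsp;

Kirkwood's formula gives the friction on a heavy particle as the time integral of the autocorrelation function (ACF) of the force acting on it. In a finite periodic box this Green–Kubo (GK) integral vanishes [1]. One must either truncate it at a time which the formula does not specify, or read the friction from the decay of the total momentum of the bath [2]. Bocquet, Hansen and Piasecki (BHP) extended the second procedure to the friction tensor of two identical spheres [3]. They assumed Markovian Langevin dynamics, and argued that the result differs from that of the infinite system by $O(1/N)$. Pair friction has since been simulated in mesoscopic solvents [4], and the missing plateau has been restored by corrected GK formulae [5] or by constraining the bath momentum [6].

Restoring the plateau does not, however, remove the interaction with the periodic images. For Stokes flow in a box of side $L$ this interaction is of order $1/L$ [7], which is the origin of the standard correction to diffusion coefficients [8]. Large size effects are also seen in simulated friction coefficients [9]. The correction has been extended to transient flows [10], and for self-diffusion it can be removed by tuning the shape of the box [11]. The work closest to ours is that of Scalfi, Vitali, Kiefer and Netz [12]. They obtained the frequency-dependent correction for one particle, treated as a point force in a continuum, without an error bound, and pointed to the problem of BHP as a possible extension.

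In this letter we treat any number of extended bodies, of any size compared with the mean free path, starting from kinetic theory. We prove a finite-size law with a controlled remainder, and deduce from it formulae in which the two finite-size errors cancel.

Let $F=(F_1,\dots,F_n)$ be the fluctuating forces on $n$ fixed Brownian particles. The bath has particle mass $m$, mass density $\rho$ and viscosity $\eta$. The GK matrix with an exponential cut-off, and the true $3n\times3n$ friction tensor, are

$$
Z_L(s)=\frac1{2k_BT}\int_{-\infty}^{\infty}dt\,e^{-s|t|}\langle F(t)F(0)^T\rangle_L,\qquad \zeta=\lim_{s\to0^+}Z_\infty(s).\tag{1}
$$

Let $E$ be the $3n\times3$ matrix made of $n$ unit blocks, so that $E^TF$ is the total force. This force is a time derivative, which makes $Z_L$ singular as $s\to0$. We separate the singular part by defining

$$
\mu_L(s)=Z_L(s)^{-1}-\frac{EE^T}{Nms},\qquad \zeta_L^+=\mu_L(0^+)^{-1}.\tag{2}
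$$

For infinitely heavy particles, Eq. (9) of the letter [3] is this relation with the $s$-dependence of $\mu_L$ neglected. Thus $\zeta_L^+$ is the "random force" tensor of BHP.

Put $\alpha=\rho sL^2/\eta$ and fix any $A>0$. For the kinetic model specified below, we shall prove that *$\zeta$ exists and is positive definite, and that as $L\to\infty$, uniformly for $0<\alpha\le A$,*

$$
Z_L(s)^{-1}=\zeta^{-1}+\left[\frac1{Nms}+\frac{\varphi(\alpha)}{6\pi\eta L}\right]EE^T+s\,\Theta+O(L^{-3}).\tag{3}
$$

The matrix $\Theta$ depends on neither $L$ nor $s$. The function $\varphi$ is universal:

$$
\varphi(\alpha)=\sum_{j\ne0}\frac{e^{-\sqrt\alpha|j|}}{|j|}-\sqrt\alpha-\frac{4\pi}\alpha
=-\xi-\frac1\pi\sum_{j\ne0}\frac{y}{j^2(j^2+y)},\qquad y=\frac\alpha{4\pi^2}.\tag{4}
$$

Here $j\in\mathbb Z^3$, the two forms are related by Poisson summation, and $\xi=2.837297$ is Hasimoto's constant. The combination $\varphi+\sqrt\alpha$ is the transverse lattice sum of Ref. [12].

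The Brownian particles are disjoint, compact, smooth convex bodies which reflect the bath particles specularly. The accessible region $\Omega_L$ of the cubic box has volume $V=Nm/\rho$. The bodies, the density and the mean free path stay fixed as $L\to\infty$, and constants may depend on them and on $A$. In particular $O(L^{-3})$ means $O(1/N)$. During the proofs we set $m=k_BT=1$ and divide all correlation functions by $\rho$. This replaces $Nm$ by $V$, and $\eta$ by $\nu=\eta/\rho$.

Let $(f,g)_v$ be the scalar product in velocity with Maxwellian weight, and $(f,g)$ its integral over position. The fluctuations $\Phi_t(f)$ of the sums $\sum_if(x_i(t),v_i(t))$ are taken to obey

$$
\langle\Phi_t(f)\Phi_0(g)\rangle=(f,e^{-t\mathcal T}g),\qquad \mathcal T=v\cdot\nabla+\mathcal L,\qquad t\ge0,\tag{5}
$$

where $\mathcal L$ is the linearized hard-sphere collision operator. This standard description of a dilute gas is our model. Without bodies it has been derived from Newton's equations, for all times, in the Boltzmann–Grad limit [13].

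Let $H_\pm$ be the velocity spaces with the additional weight $(1+|v|)^{\pm1}$. Distribution functions are measured in $H_+$ and sources in $H_-$, with an $L^2$ norm in $x$. We use the following classical facts [14]. One has $\mathcal L=\gamma(|v|)-\mathcal K$, with $\gamma$ comparable to $1+|v|$ and $\mathcal K$ bounded. The operator $\mathcal L$ is symmetric and isotropic, and it annihilates $1$, $v$ and $v^2$. If $\Pi$ projects on these five invariants and $\Pi^\perp=1-\Pi$, then

$$
(g,\mathcal Lg)_v\ge c_0\|\Pi^\perp g\|^2_{H_+},\qquad c_0>0.\tag{6}
$$

The kinematic viscosity is $\nu=(v_xv_y,\mathcal L^{-1}v_xv_y)_v$.

Free flight with specular reflection preserves $|v|$ and the equilibrium measure. Its generator is therefore skew-adjoint and commutes with $\gamma$. Hence $e^{-t\mathcal T}$ is a contraction, and velocity reversal turns $\mathcal T$ into its adjoint. We call $g$ *specular* if, locally in $x$, we have $g\in L^2(H_+)$ and $v\cdot\nabla g\in L^2(H_-)$, and the truncations of $g$ to bounded $|v|$ lie in the domain of that generator. Specular functions can be integrated by parts against each other without wall terms, and the property survives weak limits.

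We first turn Eq. (1) into a boundary value problem. For $U=(U_1,\dots,U_n)$ put

$$
w_U=\tfrac12\,{\rm curl}\sum_a\theta_a(x)\,U_a\times x,\qquad p_U=w_U\cdot v,\qquad q_U=v\cdot\nabla p_U .
$$

Here $\theta_a$ is a smooth compactly supported cut-off, equal to 1 near body $a$ and to 0 near the others. The field $w_U$ equals $U_a$ near body $a$. It is divergence-free, so $\Pi q_U=0$. We say that $f$ *has wall velocities* $U$ if $f-p_U$ is specular.

In Boltzmann theory, collisions between bath particles conserve momentum at each point. The momentum balance is therefore $U\cdot F=\Phi_t(q_U)-d\Phi_t(p_U)/dt$. We insert this in (1), integrate by parts in time and use (5), which gives

$$
U'\cdot Z_LU=s(p_{U'},p_U)+\big(q_{U'}-sp_{U'},\,(s+\mathcal T)^{-1}(q_U+sp_U)\big).
$$

This form is symmetric by velocity reversal. The function $f_U=p_U-(s+\mathcal T)^{-1}(q_U+sp_U)$ solves $(s+\mathcal T)f_U=0$ with wall velocities $U$. In terms of it,

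$$
U'\cdot Z_LU=(sp_{U'}-q_{U'},f_U),\qquad U\cdot Z_LU=s(f_U,f_U)+(f_U,\mathcal Lf_U).\tag{7}
$$

The second identity follows by pairing the equation for $p_U-f_U$ with that same function. Now $p_U$ is specular only if each $U_a$ is tangent to the whole surface of its body, that is, only if $U=0$. Hence $Z_L(s)$ is positive definite for $s>0$.

The singular term in (2) is a uniform drift of the gas. Given forces $Y\in\mathbb R^{3n}$, put $U=Z_L^{-1}Y$ and $J=E^TY$. For a constant vector $e$, the function $e\cdot v-p_{Ee}$ vanishes near the walls. Testing the equation for $f_U$ with it gives $s(v,f_U)=J$. Testing the equation for $p_U-f_U$ with $1$ and $v^2$ gives $(1,f_U)=(v^2,f_U)=0$. Therefore $f=f_U-v\cdot J/(sV)$ and $W=\mu_L(s)Y$ solve the problem

$$
\begin{gathered}
(s+\mathcal T)f=h_0\equiv-\,v\cdot J/V,\qquad \int_{\Omega_L}\Pi f\,dx=0,\qquad f\text{ has wall velocities }W,\\
U'\cdot Y=(sp_{U'}-q_{U'},f)-(p_{U'},h_0)\quad\text{for all }U'.
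\end{gathered}\tag{8}
$$

Problem (8) also makes sense at $s=0$. To analyse it we need the propagator of the gas without bodies, its dependence on $L$, and the solution of the exterior problem.

Choose $r$ so that the bodies and the supports of the $\theta_a$ lie in $|x|<r$. Let $B$ be the ball $|x|<3r$, and $\|\cdot\|_B$ the norm restricted to it. Let $\chi$ rise smoothly from 0 at $|x|=r$ to 1 at $|x|=2r$, with $(1-\chi^2)^{1/2}$ also smooth. Let $\chi_1$ rise in the same way between $2r$ and $3r$.

We begin with the propagator. *For $k\ne0$ and $0\le s\le1$, the operator $T_k=s+ik\cdot v+\mathcal L$ has an inverse $G(k,s):H_-\to H_+$, and*

$$
\|G(k,s)\|\le C(1+k^{-2}).\tag{9}
$$

Indeed, let $T_kg=h$ and $\omega=k/|k|$. By (6), the real part of the product with $g$ gives $\|\Pi^\perp g\|^2\le C\|h\|\|g\|$. Multiplication by $\omega\cdot v$ is injective on the invariants, so the imaginary part of the product with $(\omega\cdot v)\Pi g$ gives

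$$
|k|\,\|\Pi g\|\le C\|h\|+C(1+|k|)\|\Pi^\perp g\|.
$$

These two inequalities imply (9). The adjoint obeys the same bound, so $T_k$ is onto. Since $\partial_kG=-iGvG$ and $\partial_sG=-G^2$, all derivatives of $G$ are bounded away from $k=0$.

For small $k$ we use the classical reduction to hydrodynamic modes [15]. Put $k=\epsilon\omega$ and $s=\epsilon^2z$, with $0\le z\le A\nu$. The block $\Pi^\perp T_k\Pi^\perp$ is inverted by a Neumann series. Eliminating it leaves the $5\times5$ matrix

$$
i\epsilon\,\Pi(\omega\cdot v)\Pi+\epsilon^2\left[z+\Pi(\omega\cdot v)\Pi^\perp\mathcal L^{-1}\Pi^\perp(\omega\cdot v)\Pi\right]+O(\epsilon^3).
$$

The matrix $\Pi(\omega\cdot v)\Pi$ has the two sound eigenvalues $\pm\sqrt{5/3}$. Its kernel is spanned by the components of $v$ transverse to $\omega$, with projector $\Pi_\omega$, and by $\psi=(v^2-5)/\sqrt{10}$, with projector $\Pi_\psi$.

On this kernel the bracket is diagonal by isotropy. Its entries are $z+\nu$, $z+\nu$ and $z+D$, where $D=(v_x\psi,\mathcal L^{-1}v_x\psi)_v>0$. Eliminating the sound modes changes this block only by $O(\epsilon^3)$. Thus $\epsilon^2G$ is smooth in $(\epsilon,\omega,z)$ through $\epsilon=0$, and

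$$
G(k,s)=\frac{\Pi_\omega}{s+\nu k^2}+\frac{\Pi_\psi}{s+Dk^2}+O(|k|^{-1}).\tag{10}
$$

Next we compare the box with infinite space. For a source $\sigma$ supported in $B$, with Fourier transform $\hat\sigma$, define

$$
G_L\sigma=\frac1{L^3}\sum_{k\ne0}e^{ik\cdot x}G(k,s)\hat\sigma(k),\qquad
G_\infty\sigma=\int_k e^{ik\cdot x}G(k,0)\hat\sigma(k).
$$

The sum runs over $(2\pi/L)\mathbb Z^3$, and $\int_k=\int d^3k/(2\pi)^3$. We claim that *on $B$, uniformly for $0\le\alpha\le A$,*

$$
G_L\sigma-G_\infty\sigma=c\,v\cdot(v,\hat\sigma(0))_v+c'\,\Pi_\psi\hat\sigma(0)+s\,G'\sigma+O(L^{-3}\|\sigma\|),\qquad c=\frac{\varphi(\alpha)}{6\pi\nu L},\tag{11}
$$

*where $c'=O(1/L)$ and $G'$ is a bounded operator independent of $L$ and $s$.*

As in finite-volume scattering theory [16], the proof is a comparison of sums with integrals. If a function $a(k)$ and its first four derivatives are integrable, Poisson's formula gives

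$$
\Big|L^{-3}\sum_ka(k)-\int_ka\Big|\le CL^{-4}\|\nabla^4a\|_{L^1}.\tag{12}
$$

Take a second source $\tau$ supported in $B$, normalize $\|\sigma\|=\|\tau\|=1$, and put $\Gamma(k,s)=(\hat\tau,G\hat\sigma)_v$. All derivatives of $\hat\sigma$ and $\hat\tau$ are bounded in $L^2\cap L^\infty$. Expanding in $\epsilon$, we write $\Gamma=\Gamma_2+\Gamma_1+\Gamma_0$. Here $\Gamma_2$ and $\Gamma_1$ are the terms of order $\epsilon^{-2}$ and $\epsilon^{-1}$, multiplied by a smooth radial cut-off $\beta(k)$ of small support, equal to 1 near the origin.

Because $\Gamma$ is invariant under $(\epsilon,\omega)\to(-\epsilon,-\omega)$, the term $\Gamma_1$ is odd in $k$. It contributes to neither the sum nor the integral.

The remainder obeys $|\nabla_k^l\partial_s^{l'}\Gamma_0|\le C|k|^{-l-2l'}$ when $|k|\le1$ and $s\le A\nu k^2$, and its derivatives are uniformly integrable on $|k|>1$. Multiply it by a smooth factor $\vartheta(Lk)$ which vanishes for $|k|\le1/L$ and equals 1 for $|k|\ge2/L$. The sum over $k\ne0$ is unchanged, and $\|\nabla^4(\vartheta\Gamma_0)\|_{L^1}\le CL$. By (12), the sum equals $\int_k\vartheta\Gamma_0$ up to $O(L^{-3})$. Expanding to first order in $s$ costs $O(s^2L)$, and removing $\vartheta$ then costs $O(L^{-3}+s/L)$. Hence

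$$
L^{-3}\sum_{k\ne0}\Gamma_0(k,s)=\int_k\Gamma_0(k,0)+s\int_k\partial_s\Gamma_0(k,0)+O(L^{-3}).
$$

In $\Gamma_2$, cubic symmetry replaces $\Pi_\omega$ by $2/3$ of the projector on the components of $v$. What remains is the scalar function $\beta/(s+\nu k^2)$ and its analogue with $D$. Let $s>0$ and apply Poisson's formula to the sum over all $k$.

The term with index $j\ne0$ is the Yukawa potential $e^{-\sqrt\alpha|j|}/(4\pi\nu L|j|)$, up to $O(|Lj|^{-4})$, because $(1-\beta)/(s+\nu k^2)$ has integrable fourth derivatives. The term $j=0$, minus the static integral, is

$$
\int_k\beta\left[\frac1{s+\nu k^2}-\frac1{\nu k^2}\right]=-\frac{\sqrt\alpha}{4\pi\nu L}+s\int_k\frac{1-\beta}{\nu^2k^4}+O(s^2).
$$

Finally we subtract the excluded mode $k=0$, which is $1/(sL^3)$. The total is $\varphi(\alpha)/(4\pi\nu L)$, plus a constant times $s$, plus $O(L^{-4})$. The same calculation applies with $D$ in place of $\nu$. This proves (11), the case $s=0$ following by continuity.

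We now turn to the exterior problem. Such problems were studied in Refs. [17,18], and we give a direct proof of the version needed here. Call $g$ *decaying* if it lies in $L^2+L^4$ as an $H_+$-valued function of $x$. *For $0\le s\le1$ and $h$ supported in $B$, the equation $(s+\mathcal T)g=h$ in $\Omega_\infty$ has exactly one specular decaying solution, and uniformly in $s$*

$$
\|g\|_B\le C\|h\|.\tag{13}
$$

Let $g$ be any such solution. Then $\chi g$ solves the equation in all of space, with source $\sigma_g=\chi h+(v\cdot\nabla\chi)g$. The function with Fourier transform $G\hat\sigma_g$ solves it too, and is decaying by (9) and the Hausdorff–Young inequality. Their difference has Fourier support at $k=0$. It is thus a decaying polynomial, hence zero. In particular $\|\chi g\|_{L^2+L^4}\le C\|\sigma_g\|$.

Pair the equation for $\chi g$ with $\chi g$ in Fourier space. Do the same in real space for the compactly supported specular function $(1-\chi^2)^{1/2}g$. The terms containing $\nabla\chi$ cancel in the sum, leaving

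$$
s(g,g)+(g,\mathcal Lg)=(g,h),\tag{14}
$$

where the first term is absent if $s=0$.

Suppose that (13) fails. There is then a sequence of solutions with $\|g\|_B=1$ and $h\to0$, and it is bounded in $L^2+L^4$. By (6) and (14), both $\Pi^\perp g$ and $sg$ tend to zero in $L^2$. Write $\Pi g=a+u\cdot v+bv^2$. The equation reads

$$
v\cdot\nabla a+vv:\nabla u+v^2\,v\cdot\nabla b=h-sg-\mathcal Lg-v\cdot\nabla\Pi^\perp g.
$$

Its velocity moments show that $\nabla a$, $\nabla b$ and the symmetric part of $\nabla u$ tend to zero in $H^{-1}$.

We use two known inequalities, valid on any bounded connected Lipschitz domain [19]. The $L^2$ distance of a function from the constants is bounded by a constant times the $H^{-1}$ norm of its gradient. The $L^2$ distance of a vector field from the rigid motions is likewise bounded by the $H^{-1}$ norm of its symmetric gradient.

Apply these on the intersections of $\Omega_\infty$ with large balls. A subsequence then converges in $L^2_{\rm loc}$ to a function $g_*$ with $a$ and $b$ constant, $u$ rigid, and $\|g_*\|_B=1$. But $g_*$ is affine in $x$ and decaying, so it vanishes. This contradiction proves (13), and with it uniqueness. For $s>0$ the resolvent provides a solution. At $s=0$ the solution is the weak limit as $s\to0$.

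It follows that, in $\Omega_\infty$, $f_U$ converges weakly as $s\to0$ to the decaying solution $f_U^\infty$ of $\mathcal Tf=0$ with wall velocities $U$. So the limit in (1) exists, and by (7) and (14)

$$
U'\cdot\zeta U=-(q_{U'},f_U^\infty),\qquad U\cdot\zeta U=(f_U^\infty,\mathcal Lf_U^\infty).\tag{15}
$$

If the last expression vanishes, the moment argument gives $f_U^\infty=0$, and hence $U=0$. Thus $\zeta$ is positive definite.

We can now match the periodic and exterior problems. Let $(f,W)$ be any square-integrable solution of (8) with $0\le\alpha\le A$, and put $X=\|f\|_B+|Y|$. In the box without bodies,

$$
(s+\mathcal T)(\chi f)=\sigma+h_0,\qquad \sigma=(v\cdot\nabla\chi)f-(1-\chi)h_0,\qquad \|\sigma\|\le CX.
$$

Since $h_0$ is uniform, $\chi f$ is the sum of $G_L\sigma$ and its own spatial mean. This mean is $O(L^{-3}X)$, because

$$
\int\chi\,\Pi f\,dx=-\int_{\Omega_L}(1-\chi)\Pi f\,dx,\qquad (s+\mathcal L)\int\chi\,\Pi^\perp f\,dx=\Pi^\perp\hat\sigma(0).
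$$

The two moments of $\sigma$ which enter (11) are fixed by conservation laws. For the first, test the equation for $f$ with $(1-\chi)e\cdot v-p_{Ee}$ and use the second line of (8). For the second, test the equation for $f-p_W$ with the specular function $(1-\chi)\psi$. The results are

$$
(v,\hat\sigma(0))_v=J+O(L^{-2}X),\qquad (\psi,\hat\sigma(0))_v=O(L^{-2}X).
$$

Equation (11) therefore gives, on $B$,

$$
d\equiv\chi f-G_\infty\sigma-c\,v\cdot J=s\,G'[(v\cdot\nabla\chi)f]+O(L^{-3}X).\tag{16}
$$

Define on $\Omega_\infty$ the function

$$
\tilde f=(1-\chi_1)(f-c\,v\cdot J)+\chi_1G_\infty\sigma .
$$

It is decaying, it has wall velocities $W-cEJ$, and on $B$ it equals $f-c\,v\cdot J-\chi_1d$. Since $\chi_1\sigma=0$, it satisfies

$$
\mathcal T\tilde f=(1-\chi_1)(h_0-sf)-(v\cdot\nabla\chi_1)\,d .
$$

The right side is supported in $B$, so (13) and (16) yield

$$
f=f^\infty_{W-cEJ}+c\,v\cdot J+s\,\mathcal Bf+O(L^{-3}X)\quad\text{on }B,\tag{17}
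$$

where $\mathcal B$ is an operator, bounded in the norm $\|\cdot\|_B$, which does not depend on $L$ or $s$. We insert (17) in the second line of (8), use (15), and multiply by $\zeta^{-1}$. With another fixed bounded operator $\mathcal B'$, this gives

$$
W-cEJ=\zeta^{-1}Y+s\,\mathcal B'f+O(L^{-3}X).\tag{18}
$$

Equations (17) and (18) imply $f=f^\infty_{\zeta^{-1}Y}+O(X/L)$ on $B$. Hence $X\le C|Y|$ for large $L$. We substitute this back in (18) and define $\Theta Y=\mathcal B'f^\infty_{\zeta^{-1}Y}$, obtaining

$$
W=\left[\zeta^{-1}+c\,EE^T+s\,\Theta+O(L^{-3})\right]Y.\tag{19}
$$

Since $W=\mu_L(s)Y$, Eq. (3) is proved.

The two terms in the bracket of (3) have opposite signs and multiply the same matrix. The drift of the bath lowers the apparent friction, while the periodic images raise it. At fixed $\alpha>0$ the bracket equals $\Psi(\alpha)/(6\pi\eta L)+O(L^{-4})$, where $\Psi(\alpha)=\varphi(\alpha)+6\pi/\alpha$. By (4), $\Psi$ decreases strictly from $+\infty$ to $-\infty$. It therefore has a single zero $\alpha_1$, and

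$$
\zeta=Z_L\!\left(\frac{\alpha_1\eta}{\rho L^2}\right)+O(N^{-2/3}),\qquad \alpha_1\simeq5.37 .\tag{20}
$$

For any other fixed $\alpha$ the error is exactly of order $N^{-1/3}$. This singles out one cut-off for the GK integral, and it is the same for every number, shape and arrangement of the bodies.

The term $s\Theta$ is removed by combining two cut-offs. From (4),

$$
\pi\,[2\Psi(\alpha)-\Psi(2\alpha)]=\frac9{4y}-\pi\xi-\sum_{j\ne0}\frac{2y^2}{j^2(j^2+y)(j^2+2y)} .
$$

This function also decreases strictly and has a single zero $\alpha_2$. We thus arrive at our principal formula,

$$
\boxed{\ \zeta^{-1}=2\,Z_L(s)^{-1}-Z_L(2s)^{-1}+O(1/N),\qquad s=\frac{\alpha_2\,\eta}{\rho L^2},\qquad\alpha_2\simeq9.36\ }\tag{21}
$$

The error estimates refer to the exact roots. Their quoted values follow from (4) and the tabulated cubic lattice sums [20].

The viscosity need not be known in advance. For any $s$ equal to a fixed multiple of $L^{-2}$, Eqs. (2)–(4) give

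$$
\mu_L(s)-2\mu_L(2s)+\mu_L(3s)=EE^T\,\frac{4\rho^2s^2}{3L^3}\sum_{k\ne0}\prod_{l=1}^3\frac1{l\rho s+\eta k^2}+O(L^{-3}).\tag{22}
$$

The coefficient of $EE^T$ is $1/L$ times a fixed function of $\eta$ with strictly negative derivative. The trace of (22) therefore determines $\eta$ to $O(L^{-2})$. Such an error changes (21) only by $O(L^{-3})$. Hence the force ACF of one box, with no other data, determines $\zeta$ to $O(1/N)$.

It remains to find out what the relaxation of the bath momentum measures. We return to reduced units. Parseval's identity, the bound (9) and $L^{-3}\sum_{k\ne0}k^{-4}=O(L)$ show that every solution of (8) obeys, over the whole box,

$$
\|f\|^2\le CL\,|Y|^2.\tag{23}
$$

As $s\to0$ at fixed large $L$, the pair $(f,W)$ thus has weak limit points, which solve (8) at $s=0$. By (19) and (23) that solution is unique. So $\zeta_L^+$ exists, and in physical units

$$
(\zeta_L^+)^{-1}=\zeta^{-1}-\frac{\xi}{6\pi\eta L}\,EE^T+O(1/N).\tag{24}
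$$

Let $e$ be a unit eigenvector of $\Lambda=E^T\zeta_L^+E/(Nm)$, with eigenvalue $\lambda>0$. Let $f$ solve (8) at $s=0$ with $Y=\zeta_L^+Ee$, so that $W=Ee$. Then $e\cdot v-f$ is specular, and $\mathcal T(e\cdot v-f)=\lambda\,e\cdot v$. Duhamel's formula gives

$$
e^{-t\mathcal T}(e\cdot v)-e^{-\lambda t}\,e\cdot v=e^{-t\mathcal T}f-e^{-\lambda t}f-\lambda\int_0^tdt'\,e^{-\lambda(t-t')}e^{-t'\mathcal T}f .\tag{25}
$$

In the norm of the scalar product, the right side is $O(L^{1/2})$ for all $t$, by (23). By velocity reversal the same bound holds for the adjoint evolution. Since $f$ is orthogonal to $v$, it follows that $(e'\cdot v,e^{-t\mathcal T}f)=O(L)$ for every unit eigenvector $e'$ of $\Lambda$. We now pair (25) with $e'\cdot v$ and divide by $V$. For the total momentum $P$ of the bath this gives

$$
\frac{\langle P(t)P(0)^T\rangle_L}{Nmk_BT}=e^{-\Lambda t}+O(N^{-2/3}),\qquad\text{uniformly for }t\ge0.\tag{26}
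$$

The exponential law of Refs. [2,3] thus holds without a Langevin assumption. Its rate, however, is set by $\zeta_L^+$ and not by $\zeta$.

The other quantity used by BHP is the GK integral without cut-off. From (2),

$$
Z_L(0^+)=\zeta_L^+-\zeta_L^+E\,(E^T\zeta_L^+E)^{-1}E^T\zeta_L^+ .\tag{27}
$$

This limit is unchanged when a multiple of $EE^T$ is added to $\mu_L$. By (24), we may therefore replace $\zeta_L^+$ by $\zeta$ in (27) with an error $O(1/N)$.

As an illustration, take two identical spheres whose line of centres is an axis of the box. Let $\zeta_s$ and $\zeta_m$ be the self and mutual coefficients, either parallel or perpendicular to that line. Equation (27) measures $\zeta_s^+-\zeta_m^+$, and Eq. (26) measures $\zeta_s^++\zeta_m^+$. By (24),

$$
\zeta_s^+-\zeta_m^+=\zeta_s-\zeta_m+O(1/N),\qquad
\frac1{\zeta_s^++\zeta_m^+}=\frac1{\zeta_s+\zeta_m}-\frac{\xi}{3\pi\eta L}+O(1/N).\tag{28}
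$$

The $O(1/N)$ estimate in Eq. (12) of the letter [3] is therefore correct for the difference and false for the sum. Both coefficients are overestimated by $\xi(\zeta_s+\zeta_m)^2/(6\pi\eta L)$ to leading order. For example, if the sum equals the slip Stokes friction $4\pi\eta R$ of a sphere of radius $R$, the shift in (28) raises it by 23% in a box with $L=20R$. Formula (21) is free of this bias. Its cut-off time also grows only as $N^{2/3}$, whereas the momentum relaxes on a time proportional to $N$.

These results hold at every fixed Knudsen number, for bodies that do not touch, once $L$ is large compared with the cluster and the mean free path. They concern the systematic error, not sampling noise. Formulae (20)–(22) involve the bath only through $\rho$ and $\eta$, so they can also be applied to dense liquids. There, mode-coupling effects absent from (5) may enlarge the remainders, and we have not proved the error bounds in that case.

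## REFERENCES

1. J. G. Kirkwood, J. Chem. Phys. **14**, 180 (1946).
2. P. Español and I. Zúñiga, J. Chem. Phys. **98**, 574 (1993); L. Bocquet, J.-P. Hansen and J. Piasecki, J. Stat. Phys. **76**, 527 (1994).
3. L. Bocquet, J.-P. Hansen and J. Piasecki, arXiv:cond-mat/9605187; extended version, J. Stat. Phys. **89**, 321 (1997).
4. S. H. Lee and R. Kapral, J. Chem. Phys. **122**, 214916 (2005).
5. P. Español, J. A. de la Torre and D. Duque-Zumajo, Phys. Rev. E **99**, 022126 (2019).
6. A. T. Bui and S. J. Cox, arXiv:2409.07134 (2024).
7. H. Hasimoto, J. Fluid Mech. **5**, 317 (1959).
8. B. Dünweg and K. Kremer, J. Chem. Phys. **99**, 6983 (1993); I.-C. Yeh and G. Hummer, J. Phys. Chem. B **108**, 15873 (2004).
9. F. Ould-Kaddour and D. Levesque, arXiv:cond-mat/0207269 (2002).
10. A. J. Asta, M. Levesque, R. Vuilleumier and B. Rotenberg, Phys. Rev. E **95**, 061301 (2017).
11. G. Kikugawa, T. Nakano and T. Ohara, J. Chem. Phys. **143**, 024507 (2015); J. Busch and D. Paschek, J. Phys. Chem. B **127**, 7983 (2023).
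12. L. Scalfi, D. Vitali, H. Kiefer and R. R. Netz, arXiv:2302.08989 (2023).
13. T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella, Comm. Pure Appl. Math. **76**, 3852 (2023).
14. C. Cercignani, R. Illner and M. Pulvirenti, *The Mathematical Theory of Dilute Gases* (Springer, New York, 1994), Chap. 7.
15. R. S. Ellis and M. A. Pinsky, J. Math. Pures Appl. **54**, 125 (1975).
16. M. Lüscher, Commun. Math. Phys. **105**, 153 (1986).
17. H. van Beijeren and J. R. Dorfman, J. Stat. Phys. **23**, 443 (1980).
18. S. Ukai and K. Asano, Arch. Rational Mech. Anal. **84**, 249 (1983); R. Esposito, Y. Guo and R. Marra, arXiv:1702.05656 (2017).
19. For the first inequality, due to Nečas, see R. Temam, *Navier–Stokes Equations* (North-Holland, Amsterdam, 1977), Chap. I. For the second, see C. Amrouche, P. G. Ciarlet, L. Gratie and S. Kesavan, J. Math. Pures Appl. **86**, 116 (2006).
20. J. E. Jones and A. E. Ingham, Proc. R. Soc. London A **107**, 636 (1925).
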